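\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{question}[theorem]{Question}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\res}{{\upharpoonright}}
\newcommand{\cat}{{}^\frown}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\bq}{\mathbf{q}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}
\DeclareMathOperator{\Ult}{Ult}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\otp}{otp}
\DeclareMathOperator{\cf}{cf}
\DeclareMathOperator{\Th}{Th}

\title{A sharp for the Chang model by back and forth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
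Mitchell obtained a sharp for the Chang model from an extender of length $\kappa^{+\omega_1}$, using a long version of Gitik's short extenders forcing. We give a short proof in which that forcing is replaced by a back-and-forth argument between iterated ultrapowers. It needs only an extender of length $\kappa^{+(\omega+2)}$, one cardinal above Mitchell's lower bound.
\end{abstract}

\tableofcontents

\section{Introduction}

The Chang model $\C$ \cite{Chang} is the least inner model of ZF to which every countable sequence of ordinals belongs. In unpublished work, Woodin found a sharp for $\C$ using a Woodin limit of Woodin cardinals. Mitchell \cite{Mit} showed that a weaker kind of sharp appears already below a strong cardinal, and he bounded its strength from below. We reprove his theorem, with a weaker hypothesis in the upper bound.

We work in ZFC. The next three definitions are those of \cite{Mit}. A subset of a closed unbounded class $I=\{\kappa_\nu\mid\nu\in\Omega\}$ will be identified with its set of indices.

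\begin{definition}
A set $B$ of ordinals is \emph{suitable} if it is countable and closed, contains the predecessor of each of its successor members, and is cofinal in each of its members of cofinality $\omega$. Two suitable sets are \emph{equivalent} if there is an order isomorphism between them under which limit ordinals correspond to limit ordinals.
\end{definition}

Call a member of $B$ of uncountable cofinality a \emph{head}, and call the interval of nonmembers just below a head a \emph{gap}. A suitable set omits nothing below its maximum except its gaps, and the isomorphism between equivalent sets preserves heads. The union of two suitable sets is suitable. Moreover,
\begin{equation}\tag{$*$}
\text{every countable set of ordinals is contained in a suitable set.}
\end{equation}
To see this, add predecessors and cofinal $\omega$-sequences, repeat $\omega$ times, and take the closure.

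\begin{definition}
Let $T$ be a set of \emph{terms}, that is, of functions whose arguments are countable subsets of $I$. A \emph{restricted formula} $\phi(B)$ is a formula of set theory whose parameters are subsets of $B$, specified by their positions in $B$, and values of terms at such subsets. Thus terms are never applied to bound variables.
\end{definition}

\begin{definition}\label{def:sharp}
A \emph{sharp for $\C$} consists of a closed unbounded class $I$ and a set $T$ of terms such that:
\begin{enumerate}
\item $\C\models\phi(B)\leftrightarrow\phi(B')$ whenever $\phi$ is restricted and $B,B'\subseteq I$ are equivalent suitable sets.
\item Each member of $\C$ equals $\tau(B)$ for some $\tau\in T$ and some suitable $B\subseteq I$.
\item Let $V'\supseteq V$ be a model of $\mathrm{ZF}+(*)$ with the same reals and ordinals as $V$. If $B\subseteq I$ is suitable in both, then $\C^{V}$ and $\C^{V'}$ agree on every restricted formula $\phi(B)$.
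\end{enumerate}
\end{definition}

In clause 3, \cite{Mit} does not mention $(*)$, which follows from Dependent Choice. It must be understood, however. The statement $(*)$ is absolute between a universe and its Chang model, so if it fails in $V'$ then $\C^V$ and $\C^{V'}$ have different theories, whatever $I$ and $T$ may be. We therefore prove clause 3 for every $V'$ for which it can hold.

\begin{theorem}[Main Theorem]\label{thm:main}
\leavevmode
\begin{enumerate}
\item Assume that no mouse $J_\alpha(\R)[\mathcal E]$ has a last extender, with critical point $\kappa$, whose length is the $\kappa^{+(\omega+1)}$ of that mouse and has uncountable cofinality in $V$. Then $K(\R)^V$ iterates to $K(\R)^{\C}$ without dropping, and $\C$ has no sharp.
\item Assume that some extender model $W=L(\R)[\mathcal E]$ containing all the reals has an extender $E$, with critical point $\kappa$, of length at least $(\kappa^{+(\omega+2)})^W$. Then $\C$ has a sharp.
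\end{enumerate}
\end{theorem}

This is the main theorem of \cite{Mit}, except that part 2 is proved there from length $\kappa^{+\omega_1}$.

\subsection{Comparison with Mitchell's proof}

Almost all of \cite{Mit} is devoted to part 2. Mitchell constructs a Magidor-style version of a forcing of Gitik \cite{Git}, proves its Prikry property, passes to a quotient, builds a generic set over a submodel of an iterate, and finishes with a simultaneous induction on two elementarity statements. Gappo and Sargsyan \cite{GS} remark on the dependence of his work on this machinery, and we know of no other proof of the theorem.

None of those steps occurs here. The only forcing is a collapse of $\R$ to $\omega_1$, used to obtain the Axiom of Choice. The argument has three parts.
\begin{enumerate}
\item If the last extender of an iteration contains the earlier ones, then the iteration can be computed in one countably closed ultrapower. So \L o\'s's theorem applies to statements about $\C$ (Lemma~\ref{lem:cap}).
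\item A back-and-forth argument passes from finitely many changes in an iteration to infinitely many (Lemma~\ref{lem:sum}). It follows that $\C$ cannot tell the iteration of $E$ from an iteration by an increasing tower of subextenders of $E$ (Lemma~\ref{lem:tower}).
\item In a tower, every gap can be thinned to length $\omega_1$ without changing any of the ordinals under discussion (Lemma~\ref{lem:thin}).
\end{enumerate}

Several ingredients are borrowed. The indiscernibles, the form of the terms, the use of increasing subextenders, and the idea of hiding a gap in an iteration by smaller extenders come from \cite{Mit}. Matching generators to a depth that tends to infinity is the idea behind Gitik's equivalence relation \cite{Git}. Lemmas~\ref{lem:commute} and~\ref{lem:kunen} are versions of Kunen's lemmas on commuting ultrapowers and on the measures that move a given ordinal \cite{Kun}. The use of iterated ultrapowers in place of Prikry forcing goes back to Bukovsk\'y \cite{Buk} and Dehornoy \cite{Deh}, and is developed by Hayut \cite{Hay}. Lemma~\ref{lem:chain} is a form of the Tarski--Vaught chain theorem, and Lemma~\ref{lem:sum} is modelled on the Feferman--Vaught theorem for ordered sums.

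For part 1 we claim no new method. We follow Mitchell's short argument, which rests on Gitik's technique of threads \cite{GM}, and we prove the fact about threads that is needed.

\subsection{Some basic facts about $\C$}\label{sec:facts}

We build $\C$ with a ramified language. A \emph{formula of level $\alpha$} is a first order formula in $\in,=,\neg,\vee,\exists$. It may contain unary predicates $\dot x$ for countable sets $x\subseteq\alpha$, and it may contain names of level less than $\alpha$ as constants. A \emph{name of level $\alpha$} is a pair $(\alpha,\psi)$, where $\psi(y)$ is a formula of level $\alpha$. Its value is $\{y\in\C_\alpha\mid\C_\alpha\models\psi(y)\}$, where $\C_\alpha$ is the set of values of names of level less than $\alpha$.

As with $L$, the sets $\C_\alpha$ form a continuous hierarchy of transitive sets with $\C_\alpha\cap\Omega=\alpha$, and their union is $\C$. The ordinal $\xi$ has the name $\check\xi=(\xi,\text{``$y$ is an ordinal''})$. The hierarchy is computed correctly in every transitive model of enough set theory that is closed under countable sequences. Since a countable sequence of names is coded by a countable sequence of ordinals, $\C$ is itself closed under countable sequences.

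A \emph{sentence} is a pair $\phi=(\alpha,\psi)$, where $\psi$ is a closed formula of level $\alpha$. It is \emph{true} if $\C_\alpha\models\psi$. Its \emph{field} is the countable set of ordinals that occur in it, hereditarily, as levels or as members of predicates. Its \emph{rank} is $(\alpha,m)$, where $m$ counts the connectives, quantifiers and predicates $\dot x$ of $\psi$ outside names. Ranks are ordered lexicographically. The \emph{components} of $\phi$ are as follows.
\begin{itemize}
\item If $\psi$ is a negation or disjunction, they are its immediate subformulas, at level $\alpha$.
\item If $\psi$ is $\exists y\,\chi(y)$, they are the $(\alpha,\chi(c))$ for names $c$ of level less than $\alpha$.
\item If $\psi$ is $\dot x(c)$, they are the $(\alpha,c=\check\xi)$ for $\xi\in x$.
\item If $\psi$ is $c=d$ or $c\in d$, let $\gamma$ be the larger of the levels of $c$ and $d$. Let $\chi_c(y)$ be the formula of $c$ if $c$ has level $\gamma$, and $y\in c$ otherwise. Define $\chi_d$ likewise. The only component is, respectively,
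\[
\bigl(\gamma,\ \forall y\,(\chi_c(y)\leftrightarrow\chi_d(y))\bigr)
\quad\text{or}\quad
\bigl(\gamma,\ \exists z\,(\chi_d(z)\wedge\forall y\,(y\in z\leftrightarrow\chi_c(y)))\bigr).
\]
\end{itemize}
Three properties are immediate.
\begin{enumerate}
\item[(S1)] The components of $\phi$ have smaller rank, and their fields lie in $\alpha+1$.
\item[(S2)] A negation is true iff its component is false. Any other sentence is true iff it has a true component.
\item[(S3)] Being a sentence, and being a component of a sentence, depend only on the order of the ordinals involved. They are preserved in both directions by strictly increasing substitutions of ordinals.
\end{enumerate}

If $X$ is a class of ordinals containing the field of $\phi$, write $X\models\phi$ when the image of $\phi$ under the transitive collapse of $X$ is true.

\begin{lemma}\label{lem:chain}
Let $\mathcal X$ be a uniformly definable family of classes of ordinals such that every countable set of ordinals is contained in one of them. Suppose that, for each sentence $\phi$, all $X\in\mathcal X$ containing the field of $\phi$ agree on whether $X\models\phi$. Then for such $X$ we have $X\models\phi$ iff $\phi$ is true.
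\end{lemma}

\begin{proof}
Use induction on the rank of $\phi$. Negations are trivial, so let $\phi$ be of another form. By (S1)--(S3), $X\models\phi$ iff $X\models\phi'$ for some component $\phi'$ with field in $X$. So if $X\models\phi$, then $\phi$ has a true component and is true. Conversely, if $\phi'$ is a true component, choose $X'\in\mathcal X$ containing the fields of $\phi$ and $\phi'$. Then $X'\models\phi'$, so $X'\models\phi$, so $X\models\phi$.
\end{proof}

\subsection{Notation}

The class of ordinals is $\Omega$, and $\omega_1^2$ is the ordinal product $\omega_1\cdot\omega_1$. Mice are mice over $\R$. We write $h$ for a generic map of $\omega_1$ onto $\R$, added with countable conditions. It adds no countable sequences of ordinals, and it turns a mouse over $\R$ into a mouse over $h$, which satisfies the Axiom of Choice.

In Sections~\ref{sec:upper} and~\ref{sec:proof} we index extenders by sets. A \emph{support} is a transitive set $S$ such that every subset of $S$ of size at most $\kappa$ belongs to $S$. In particular, every function $V_\kappa^n\to S$ belongs to $S$. An \emph{extender on $\kappa$ with support $S$} is a system $F=\langle F_a\mid a\in S\rangle$ of ultrafilters
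\[
F_a=\{X\subseteq V_\kappa\mid a\in j(X)\},
\]
derived from an elementary embedding $j$ with critical point $\kappa$ and $S\subseteq j(V_\kappa)$. Its ultrapower map is $i^F\colon V\to\Ult(V,F)$. The model $\Ult(V,F)$ includes $S$ and is closed under $\kappa$-sequences.

An \emph{iteration} is a sequence $p=\langle F_\nu\mid\nu<\zeta\rangle$ of extenders on $\kappa$. It determines a linear iterated ultrapower, with maps $i^p_\nu$ from $V$ to the $\nu$th model, in which $i^p_\nu(F_\nu)$ is applied at stage $\nu$. The models are well founded, since the extenders are countably complete. We write $i^p$ for $i^p_\zeta$, and $E^\zeta$ for the constant sequence of length $\zeta$. Subsequences are reindexed by their order types.

\section{The lower bound}

Assume the hypothesis of Theorem~\ref{thm:main}(1), and put $K=K(\R)^V$ and $K'=K(\R)^\C$. The core model theory below a strong cardinal applies. We use the conventions of \cite{GM}, under which comparisons are linear. Both models are iterable proper class mice, and $K'$ is definable in $\C$. We need three standard facts.
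\begin{enumerate}
\item[(K1)] Iterating away least disagreements in $K$ leads, in at most $\Omega$ steps, to a model having $K'$ as an initial segment. Any elementary embedding $K\to K'$ is the map of this iteration \cite[Theorem 1.1(3)]{GM}.
\item[(K2)] If an extender $F\in\C$ coheres with $K'$ and $\Ult(K',F)$ is iterable, then $F$ is on the sequence of $K'$ \cite[Theorem 1.1(2)]{GM}.
\item[(K3)] All sufficiently large successor cardinals of $K'$ have uncountable cofinality. This is a consequence of weak covering \cite[Theorem 1.1]{JS}.
\end{enumerate}
The cited results are theorems of ZFC, and they are applied over $h$ in the usual way. For (K1) one works in $V[h]$. For (K2) and (K3) one works in $\mathrm{HOD}^{\C[h]}_{h,s}$, where $s\in{}^\omega\Omega$ is a parameter defining $F$, or is a cofinal $\omega$-sequence. By Vop\v enka's theorem these models are set generic extensions of $\mathrm{HOD}^{\C[h]}_{h}$, so they all have the same core model, $K'[h]$.

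\begin{proof}[Proof of Theorem~\ref{thm:main}(1)]
Let $M_\alpha$, $E_\alpha$ and $i_{\alpha,\beta}$ be the models, extenders and maps of the iteration in (K1). Suppose that it drops, or that its last model is longer than $K'$. Then it has length $\Omega$. As in the proof of the comparison lemma, there is a closed unbounded class of $\alpha$, beyond the last drop, such that $E_\alpha$ has critical point $\alpha$ and $i_{\alpha,\beta}(\alpha)=\beta$ for later $\beta$ in the class. Pressing down gives large members $\alpha_0<\alpha_1<\cdots$ of this class, with supremum $\kappa$, such that $\pi_n=i_{\alpha_n,\kappa}$ maps $E_{\alpha_n}$ to $F=E_\kappa$. We show that $F\in\C$.

Compute cardinals in $K'$. Let $\nu$ be the length of $F$ and let $Q=K'|\nu^+$. This is a common initial segment of $M_\kappa$, $M_{\kappa+1}$ and $K'$. Define $Q_n$ in the same way from $E_{\alpha_n}$, so that $\pi_n\colon Q_n\to Q$. We have $\nu<\kappa^{+(\omega+1)}$. Otherwise $F\res\kappa^{+(\omega+1)}$ would, by (K3), be the last extender of a mouse excluded by the hypothesis.

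A \emph{thread} for $x\in Q$ is a sequence $\vec x\in\prod_nQ_n$ with $\pi_n(x_n)=x$ for all but finitely many $n$. Each $x$ has a thread, unique up to finite changes. For $Z\subseteq Q$, let $\Th(Z)$ be the set of pairs $(x,\vec x)$ in which $\vec x$ is a thread for $x\in Z$.

We claim that $\Th(\mathcal P(\eta)\cap Q)\in\C$ whenever $\eta=\kappa^{+m}\le\nu$ with $m<\omega$. For $m=0$, a thread for $A$ is $\langle A\cap\alpha_n\mid n<\omega\rangle$. For $m>0$, the ordinals below $\eta$ and the bounded subsets of $\eta$ are coded in $Q$ by subsets of $\kappa^{+(m-1)}$. By induction, the threads for these objects can be recognized in $\C$. Now let $A\subseteq\eta$ be in $Q$, and let $A_n\subseteq\alpha_n^{+m}$ be in $Q_n$. Then $\vec A$ is a thread for $A$ if and only if
\[
\langle A_n\cap\beta_n\mid n<\omega\rangle\text{ is a thread for }A\cap\beta
\text{ whenever $\vec\beta$ is a thread for some $\beta<\eta$.}
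\]
Indeed, if infinitely many of the sets $\pi_n(A_n)$ differ from $A$, then by (K3) they all differ from $A$ below a single $\beta<\eta$. This proves the claim.

Since $|\nu|\le\kappa^{+\omega}$ and $\C$ is closed under countable sequences, $\Th(|\nu|)\in\C$. Using one thread for a surjection $|\nu|\to\nu$ as a parameter, we obtain $\Th(\nu)\in\C$. Now let $\vec a$ be a thread for $a\in[\nu]^{<\omega}$. The generators of $E_{\alpha_n}$ are not moved after stage $\alpha_n$, so for $X\in Q$ with $X\subseteq[\kappa]^{|a|}$,
\[
X\in F_a\iff a_n\in X\text{ for all but finitely many }n.
\]
Thus $F\in\C$.

Copy the part of the iteration that starts at $M_\kappa$, using the map $i_{\kappa,\kappa+1}$. The copy maps agree with $i_{\kappa,\kappa+1}$ on $\mathcal P(\kappa)$, so $F$ is derived from each of them. Hence $\Ult(M_\beta,F)$ embeds into an iterable model for all $\beta\geq\kappa$, and so $\Ult(K',F)$ is iterable. By (K2), $F$ is on the sequence of $K'$, contrary to its choice. Therefore the iteration gives a map $i\colon K\to K'$ without drops.

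Finally, suppose that $(I,T)$ is a sharp. The range of $i$ contains a proper class of ordinals. So it contains distinct values $\tau(B)$ and $\tau(B')$ of one term at equivalent suitable sets. Take a regular $\rho>\omega$ above all indices in $B\cup B'$, and define a map on indices by
\[
\sigma(\xi)=\sup_{\xi'<\xi}(\sigma(\xi')+1)+
\begin{cases}\rho&\text{if $\xi$ is a head of $B$,}\\0&\text{otherwise.}\end{cases}
\]
Define $\sigma'$ similarly from $B'$. Since $\rho$ absorbs the length of each gap, induction along $B$ gives $\sigma[B]=\sigma'[B']$.

Both maps send suitable sets to equivalent suitable sets. By clauses 1 and 2 of Definition~\ref{def:sharp}, they induce elementary embeddings of $\C$ into itself, the first being $\tau'(A)\mapsto\tau'(\sigma[A])$. These restrict to elementary embeddings of $K'$, which fix the range of $i$ pointwise by (K1). Hence $\tau(B)=\tau(\sigma[B])=\tau(\sigma'[B'])=\tau(B')$, a contradiction.
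\end{proof}

\section{The upper bound}\label{sec:upper}

In this section we state the Main Lemma, which concerns iterations of length less than $\omega_1^2$ in a model of ZFC, and we deduce Theorem~\ref{thm:main}(2) from it.

\subsection{Ordinal terms and the Main Lemma}

Let $p=\langle F_\nu\mid\nu<\zeta\rangle$ be an iteration. For $a\in\supp(F_\nu)$, we call $i^p_\nu(a)$ a \emph{generator at position $\nu$}. It lies in $i^p_{\nu+1}(V_\kappa)$, so later steps do not move it.

Fix a stock of $\omega_1$ variables. A \emph{marking} of $p$ is a function $x$ that assigns pairs $(\nu,a)$, with $a\in\supp(F_\nu)$, to countably many variables. It thereby assigns them the generators $i^p_\nu(a)$. We write $\bp=(p,x)$ for the marked iteration. An \emph{ordinal term} is an expression $t=f(v_1,\dots,v_n)$, where $f\colon V_\kappa^n\to\Omega$ and the $v_l$ are variables. Its value is
\[
t^{\bp}=i^p(f)(z_1,\dots,z_n),
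\]
where $z_l$ is the generator assigned to $v_l$.

A \emph{scheme} is an expression built like a sentence, with ordinal terms in place of ordinals. \emph{Name schemes} are defined similarly. Evaluating the terms of a scheme $\Phi$ gives $\Phi^\bp$, and we call $\Phi^\bp$ true if it is a true sentence.

Write $p\le q$ if $p$ comes from $q$ by deleting some entries and restricting others to smaller supports. A marking of $p$ is then also regarded as a marking of $q$.

\begin{proposition}\label{prop:terms}
\leavevmode
\begin{enumerate}
\item Every element of the last model of $p$ has the form $i^p(f)(\vec z)$ for a finite sequence $\vec z$ of generators.
\item If $p\le q$, then $t^{(p,x)}\mapsto t^{(q,x)}$, for all $t$ and all markings $x$ of $p$, is a well defined and strictly increasing map on $\Omega$.
\end{enumerate}
\end{proposition}

\begin{proof}
For (1), use induction on the length. Limit steps are immediate. An element of the model at $\nu+1$ has the form $i_{\nu,\nu+1}(k)(b)$, where $k$ is in the previous model and $b\in i^p_\nu(\supp(F_\nu))$. By induction, $k=i^p_\nu(f)(\vec z)$ and $b=i^p_\nu(a)(\vec z)$, where we may assume that $a$ maps into $\supp(F_\nu)$. Then $a\in\supp(F_\nu)$, so $i^p_\nu(a)$ is one more generator.

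For (2), generators at the same position can be combined into a tuple. If $\nu_1<\dots<\nu_n$, then repeated use of \L o\'s's theorem gives
\[
(i^p_{\nu_1}(a_1),\dots,i^p_{\nu_n}(a_n))\in i^p(X)\iff X\in(F_{\nu_1})_{a_1}\times\dots\times(F_{\nu_n})_{a_n}.
\]
The product measure is the same for $p$ and for $q$.
\end{proof}

Call an ordinal term \emph{small} if its function maps into $\kappa$, and call a scheme small if all its terms are. The value of a small term in $(E^\zeta,x)$ does not depend on $\zeta$, and we write it as $t^x$. If $e$ is a map on positions, then $ex$ is the marking obtained by replacing each $(\nu,a)$ with $(e(\nu),a)$.

\begin{lemma}[Main Lemma]\label{lem:main}
Let $H=H_{\mu^+}$, where $\mu=|V_{\kappa+\omega+1}|$, and suppose that $E$ is an extender on $\kappa$ with support $H$. Let $e\colon B\to B'$ be the isomorphism between two equivalent suitable subsets of $\omega_1^2$. If $x$ is a marking with positions in $B$ and $\Phi$ is a small scheme in its variables, then $\Phi^x$ is true iff $\Phi^{ex}$ is true.
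\end{lemma}

\subsection{The mouse}

Let $W$ and $E$ be as in Theorem~\ref{thm:main}(2), and put $\lambda=(\kappa^{+(\omega+2)})^W$. We use the following basic properties of extender models over the reals. Every member of $W$ is definable from $\mathcal E$, ordinals and a real, and \L o\'s's theorem holds for $E$. By coherence, $W|\lambda\subseteq\Ult(W,E)$. By acceptability, $W[h]$ satisfies GCH, and its $H_\lambda$ is $(W|\lambda)[h]$.

Replace $E$ by the extender with support $W|\lambda$ derived from its ultrapower map. This support is closed in $W$ under functions with domain $V_\kappa^n$. Apart from \L o\'s's theorem, that is all that the proof of Proposition~\ref{prop:terms} used.

Since $h$ is added by small forcing, $E$ lifts to an extender of $W[h]$ with support $H_\lambda^{W[h]}$, and the iteration maps of the lifted extender extend those of $E$. By GCH, the Main Lemma applies in $W[h]$. The models $W$ and $W[h]$ have the same countable sequences of ordinals, so the conclusion of the Main Lemma holds in $W$.

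Fix a large $n$, and let $Y$ consist of the sets that are $\Sigma_n$ definable in $(W,\in,\mathcal E)$ from $E$, $\R$ and a real. Then $Y\prec_{\Sigma_n}W$, since a witness can be selected by fixing a real and minimizing ordinal parameters. Also $Y$ is closed under countable sequences. This is because countably many definitions and real parameters are coded by one real, and $\Sigma_n$ satisfaction is $\Sigma_n$.

Let $M$ be the transitive collapse of $Y$. For the rest of this section, $E$ and $\kappa$ denote their images in $M$, and ordinal terms and generators come from $M$. We have:
\begin{enumerate}
\item[(M1)] $\R\subseteq M$, $|M|=|\R|$, and $M$ is closed under countable sequences.
\item[(M2)] The iterates of $M$ by $E$ are well founded, since they embed into those of $W$, and Proposition~\ref{prop:terms} holds for them.
\item[(M3)] The conclusion of the Main Lemma holds for $M$.
\end{enumerate}
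For (M3), the conclusion holds inside $M$ by elementarity, and by (M1) the model $M$ computes truth and suitability correctly.

These properties persist in any $V'\supseteq V$ with the same reals. Indeed, $V$ has an injection of $M$ into $\R$, so every countable sequence from $M$ in $V'$ is coded by a real. In particular $\omega_1$ remains regular in $V'$.

\subsection{The class $I$ and the set $T$ of terms}

Let $i_\nu$ be the maps of the iteration of $M$ by $E$. Put $\kappa_\nu=i_\nu(\kappa)$ and $I=\{\kappa_\nu\mid\nu\in\Omega\}$. This class is closed and unbounded. By Proposition~\ref{prop:terms}(1), the ordinals below $\kappa_\theta$ are exactly the values $t^x$ with $t$ small and the positions of $x$ below $\theta$.

The set $T$ has one term $\tau$ for each triple $(\rho,x,c)\in M$, where $\rho<\omega_1$, $x$ is a marking with positions in $\rho$, and $c$ is a small name scheme in the variables of $x$. If $e\colon\rho\to B$ is the increasing enumeration of $B$, then $\tau(B)$ is the value of the name $c^{ex}$. If $c^{ex}$ is not a name, then $\tau(B)=\emptyset$.

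For suitable $B$, put
\[
X_B=\bigcup_{\nu\in B\cup\{0\}}[\nu,\nu+\omega_1),
\]
and let $\pi_B$ be the transitive collapse of $X_B$. Note that $\otp(X_B)<\omega_1^2$.

\begin{proposition}\label{prop:collapse}
The following holds in $V$, and in each $V'$ as in Definition~\ref{def:sharp}(3). If $B$ is suitable, $x$ has its positions in $B$, and $\Phi$ is a small scheme, then $\Phi^x$ is true iff $\Phi^{\pi_Bx}$ is true.
\end{proposition}

\begin{proof}
The set $X_B$ contains $0$, is closed under predecessors, and is cofinal in its members of cofinality $\omega$. If $\nu\in X_B$ has uncountable cofinality, then $X_B\cap\nu$ ends with an interval of type $\omega_1$. Hence $\pi_B$ maps each suitable $A\subseteq X_B$ to an equivalent suitable set. Also, every countable subset of $X_B$ is contained in such an $A$, namely $\bigcup_{\nu\in B\cup\{0\}}[\nu,\nu+\gamma]$ for a large enough $\gamma<\omega_1$.

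Let $D_B$ be the set of values $t^y$ with $t$ small and the positions of $y$ in $X_B$. By Proposition~\ref{prop:terms}, its transitive collapse is $t^y\mapsto t^{\pi_By}$. Every sentence with field in $D_B$ has the form $\Psi^y$, with the positions of $y$ in some suitable $A\subseteq X_B$. Here we use (M1), and no choice is needed since $M$ is well orderable. Thus $D_B\models\Psi^y$ iff $\Psi^{\pi_By}$ is true.

If $B'\supseteq B$ is suitable, then $\pi_B[A]$ and $\pi_{B'}[A]$ are equivalent. So by (M3), $D_B$ and $D_{B'}$ agree on $\Psi^y$. Any two suitable sets can be compared through their union. By $(*)$, every countable set of ordinals is contained in some $D_B$. Now apply Lemma~\ref{lem:chain}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(2)]
Every member of $\C$ has a name. Each ordinal in that name is the value of a small term, and by $(*)$ the countably many positions involved lie in a suitable set. This gives clause 2 of Definition~\ref{def:sharp}.

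Let $\phi(B)$ be a restricted formula. Subsets of $B$ are themselves values of terms. So $\phi(B)$ has the form $\psi(c_1^x,\dots,c_n^x)$, where $\psi$ is a formula of set theory, the $c_l$ are name schemes, and $x$ has its positions in $B$. Choose $\theta$ above $B$, of uncountable cofinality, such that $\C_{\kappa_\theta}$ reflects $\psi$. Extend $x$ to $x'$ by assigning $(\theta,\kappa)$, and so the generator $\kappa_\theta$, to a new variable.

The assertion $\C_{\kappa_\theta}\models\psi(c_1^x,\dots,c_n^x)$ has the form $\Phi^{x'}$ for a small scheme $\Phi$ determined by $\phi$. By Proposition~\ref{prop:collapse},
\[
\C\models\phi(B)\iff\Phi^{\pi x'}\text{ is true},\qquad\text{where }\pi=\pi_{B\cup\{\theta\}}.
\]
The right side is computed in $M$. Moreover $\pi$ agrees with $\pi_B$ on $B$, and $\pi(\theta)=\otp(X_B)$. So the right side depends neither on $\theta$ nor on the universe in which we work. This gives clause 3. Equivalent sets $B$ give equivalent sets $\pi[B\cup\{\theta\}]$, so (M3) gives clause 1.
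\end{proof}

\section{The proof of the Main Lemma}\label{sec:proof}

We now work in ZFC, with $\kappa$, $\mu$, $H$ and $E$ as in Lemma~\ref{lem:main}. All iterations have length less than $\omega_2$.

\subsection{Equivalence of marked iterations}

\begin{definition}
Write $\bp\equiv_0\bq$ if the two markings have the same variables, and $\Phi^\bp$ is true iff $\Phi^\bq$ is true for every scheme $\Phi$ in these variables, small or not.

Write $\bp\equiv_{n+1}\bq$ if every extension of either marking can be matched by an extension of the other so that the results are $\equiv_n$.
\end{definition}

These are equivalence relations, and $\equiv_{n+1}$ implies $\equiv_n$. If $\bp\equiv_0\bq$, then the values of ordinal terms are ordered in the same way in $\bp$ and in $\bq$. This is because $(\beta,\check\alpha=\check\alpha)$ is a true sentence just when $\alpha<\beta$.

Marked iterations with disjoint sets of variables can be concatenated. We have $i^{p\cat q}=i^p\circ i^q$, and a generator $b$ of $q$ becomes the generator $i^p(b)$ of $p\cat q$. Let $\vec v$ be variables of $\bp$, and let $\bq$ assign the generators $\vec b$ to $\vec w$. Then
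\begin{equation}\label{eq:concat}
f(\vec v,\vec w)^{\bp\cat\bq}=f'(\vec v)^{\bp},\qquad\text{where }f'(\vec u)=i^q(f)(\vec u,\vec b)\text{ for }\vec u\text{ in }V_\kappa.
\end{equation}
The function $f'$ does not depend on $\bp$. Consequently
\begin{equation}\label{eq:right}
\bp\equiv_0\bp'\implies\bp\cat\bq\equiv_0\bp'\cat\bq.
\end{equation}

\subsection{Capped iterations}

\begin{definition}
An iteration is \emph{capped} if it has the form $p=r\cat\langle F\rangle$ with $r\in\supp(F)$. If $x$ is a marking of $p$, then $(r,x)\in\supp(F)$, and we put $U(p,x)=F_{(r,x)}$.
\end{definition}

In this situation $N=\Ult(V,F)$ contains $r$ and is closed under $\kappa$-sequences. Therefore $N$ computes the maps $i^r_\nu\res N$ correctly, and it computes the truth of sentences correctly. Since $i^p=i^r\circ i^F$, the last extender can be applied first and the rest of the iteration carried out inside $N$. Reflecting $r$ will produce iterations on cardinals below $\kappa$, for which we need the following lemma.

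\begin{lemma}\label{lem:commute}
Let $j=i^q\colon V\to N$, where $q$ is an iteration on $\kappa$. Let $g=i^{\bar r}$, where $\bar r\in V_\kappa$ is an iteration on some $\bar\kappa<\kappa$. Then $j(g)=g\res N$, and $g(j)$ agrees with $j$ on the ordinals.
\end{lemma}

\begin{proof}
Since $j(\bar r)=\bar r$, both $j(g)$ and $g\res N$ are ultrapower maps of $N$ by the same system of $\bar\kappa$-complete measures on the sets $V_{\bar\kappa}^n$. The first uses functions in $N$, and the second uses all functions into $N$. So it suffices to show that any $k\colon V_{\bar\kappa}^n\to N$ agrees with a member of $N$ on a set of measure one.

Write $k(u)=j(f_u)(\vec z_u)$, with $\vec z_u$ generators of $q$. There are at most $\omega_1$ finite lists of positions. So on a set $A$ of measure one we have $\vec z_u=\langle i^q_{\nu_l}(a_{u,l})\mid l<m\rangle$ with $m$ and the $\nu_l$ fixed. Then $k\res A$ can be computed from $j(\langle f_u\mid u\in A\rangle)$ and the generators $i^q_{\nu_l}(\langle a_{u,l}\mid u\in A\rangle)$, all of which are in $N$.

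For the second assertion, write an ordinal as $\beta=g(k)(z)$, with $k\colon V_{\bar\kappa}^n\to\Omega$ and $z\in V_\kappa$. Since $j(k)=j\circ k$,
\[
j(\beta)=j(g)(j(k))(z)=g(j\circ k)(z)=g(j)(\beta).\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:kunen}
If $p=r\cat\langle F\rangle$ is capped, then $i^p$ and $i^F$ agree on the ordinals.
\end{lemma}

\begin{proof}
Otherwise let $\alpha$ be the least ordinal at which they differ. Then $\Ult(V,F)$ sees that $i^r$ moves $i^F(\alpha)$. By elementarity there is an iteration $\bar r\in V_\kappa$ such that $g=i^{\bar r}$ moves $\alpha$. Now $g(\alpha)$ is the least ordinal at which $g(i^p)$ and $g(i^F)$ differ. By Lemma~\ref{lem:commute}, that ordinal is $\alpha$, a contradiction.
\end{proof}

\begin{lemma}\label{lem:cap}
If $\bp$ and $\bp'$ are capped, $U(\bp)=U(\bp')$, and $\bq\equiv_0\bq'$, then $\bp\cat\bq\equiv_0\bp'\cat\bq'$. In particular $\bp\equiv_0\bp'$.
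\end{lemma}

\begin{proof}
Let $\bp=(r\cat\langle F\rangle,x)$. The ultrafilter $U(\bp)$ concentrates on pairs $d=(\bar r,\bar x)\in V_\kappa$, where $\bar r$ is an iteration on a smaller cardinal and $\bar x$ assigns pairs $(\nu,a)$ to the variables of $x$. In particular $U(\bp)$ determines these variables. For such a $d$, put $g=i^{\bar r}$, and put $z(v)=i^{\bar r}_\nu(a)$ when $\bar x(v)=(\nu,a)$.

Given a scheme $\Phi$, define $\Phi_d$ by replacing each ordinal term $f(\vec v,\vec w)$ with $f_d(\vec w)$, where
\[
f_d(\vec y)=g\bigl(f(\,\cdot\,,\vec y)\bigr)(z(\vec v)).
\]
This scheme does not depend on $\bq$. It suffices to prove that
\begin{equation}\label{eq:los}
\Phi^{\bp\cat\bq}\text{ is true}\iff\{d\mid(\Phi_d)^\bq\text{ is true}\}\in U(\bp).
\end{equation}

Let $f'$ and $\vec b$ be as in \eqref{eq:concat}, and let $j=i^q$. Since $j(g)$ is a restriction of $g$ and $j$ fixes $z(\vec v)$,
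\[
f_d(\vec w)^\bq=j(f_d)(\vec b)=g\bigl(j(f)(\,\cdot\,,\vec b)\bigr)(z(\vec v))=g(f')(z(\vec v)).
\]
Regard the right side as a function of $d$. Apply $i^F$ to this function and evaluate at $(r,x)$. The result is $i^r(i^F(f'))$ applied to the generators that $\bp$ assigns to $\vec v$. By \eqref{eq:concat}, this is $f(\vec v,\vec w)^{\bp\cat\bq}$.

As $\Phi$ is countable, it follows that the image of the function $d\mapsto(\Phi_d)^\bq$ has the value $\Phi^{\bp\cat\bq}$ at $(r,x)$. Since $\Ult(V,F)$ computes truth correctly, \eqref{eq:los} is \L o\'s's theorem.
\end{proof}

Call $p$ \emph{tame} if every $(p,x)$ is $\equiv_0$ to some marked capped iteration. This holds if $p$ is capped, and more generally if $(p,\emptyset)\equiv_1(p',\emptyset)$ for some capped $p'$.

\begin{corollary}\label{cor:cong}
Suppose that $\bp\equiv_n\bp'$ and $\bq\equiv_n\bq'$, and that either $p$ is tame or $\bq=\bq'$. Then $\bp\cat\bq\equiv_n\bp'\cat\bq'$.
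\end{corollary}

\begin{proof}
Let $n=0$. The case $\bq=\bq'$ is \eqref{eq:right}. If $p$ is tame, take a capped $\mathbf c\equiv_0\bp$. By \eqref{eq:right} and Lemma~\ref{lem:cap},
\[
\bp\cat\bq\equiv_0\mathbf c\cat\bq\equiv_0\mathbf c\cat\bq'\equiv_0\bp'\cat\bq'.
\]
For the induction step, match an extension of the marking separately on the two parts, copying it on the second part if $\bq=\bq'$.
\end{proof}

\subsection{Infinite concatenations}

The next lemma takes the place of the forcing.

\begin{lemma}\label{lem:sum}
For $k<\omega$, let $p_k\le q_k$ be tame iterations. Suppose that $\bp_k\equiv_{n_k}\bq_k$, where different $k$ use disjoint sets of variables, and that $n_k\to\infty$. If $n_k\ge n$ for all $k$, then
\[
\bp_0\cat\bp_1\cat\cdots\ \equiv_n\ \bq_0\cat\bq_1\cat\cdots.
\]
\end{lemma}

\begin{proof}
It suffices to treat $n=0$. The general case follows by induction, matching extensions block by block.

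A \emph{hybrid} is a marked iteration $\ba=\ba_0\cat\ba_1\cat\cdots$ in which each $\ba_k$ is a marking of either $p_k$ or $q_k$. Two hybrids $\ba$ and $\bb$ are \emph{close} if $\ba_k\equiv_{m_k}\bb_k$ for some sequence $m_k\to\infty$. We show that close hybrids are $\equiv_0$.

For close hybrids, finitely many applications of Corollary~\ref{cor:cong} give
\begin{equation}\label{eq:finite}
\bb\equiv_0\ba_0\cat\cdots\cat\ba_{l-1}\cat\bb_l\cat\bb_{l+1}\cat\cdots\qquad\text{for every }l<\omega.
\end{equation}
An ordinal term involves only finitely many blocks. So by \eqref{eq:finite} and Proposition~\ref{prop:terms}(2), close hybrids order the values of terms in the same way. By (S3) they agree about which schemes evaluate to sentences, and about which of these are components of which.

Every hybrid is $\le q=q_0\cat q_1\cat\cdots$. If $\Phi^\ba$ is a sentence and $x$ is the marking of $\ba$, define the \emph{weight} of $(\Phi,\ba)$ to be the rank of $\Phi^{(q,x)}$. Suppose that there are close hybrids $\ba,\bb$ and a scheme $\Phi$ such that just one of $\Phi^\ba$ and $\Phi^\bb$ is true. Choose such a counterexample with the weight of $(\Phi,\ba)$ as small as possible.

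Take $l$ so large that $m_k\ge1$ for $k\ge l$, and that the term giving the level of $\Phi$ involves only the first $l$ blocks. By \eqref{eq:finite}, we may assume that $\bb_k=\ba_k$ for $k<l$. Now $(\Phi,\ba)$ and $(\Phi,\bb)$ have the same weight, so the situation is symmetric. By (S2), we may assume that $\Phi^\ba$ has a true component while $\Phi^\bb$ has none.

By Proposition~\ref{prop:terms}(1), this true component is $\Psi^{\ba'}$ for some scheme $\Psi$ and some $\ba'$ extending the marking of $\ba$. Extend $\bb$ to $\bb'$ by copying $\ba'_k$ for $k<l$, and by choosing $\bb'_k\equiv_{m_k-1}\ba'_k$ for $k\ge l$. Then $\ba'$ and $\bb'$ are close. So $\Psi^{\bb'}$ is a component of $\Phi^\bb$, and hence is false. Thus $\Psi,\ba',\bb'$ is another counterexample. By (S1), (S3) and Proposition~\ref{prop:terms}(2), $(\Psi,\ba')$ has smaller weight than $(\Phi,\ba)$. This is a contradiction.
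\end{proof}

\subsection{Towers}

Call a support $S\in H$ \emph{good} if $V_{\kappa+\omega}\subseteq S$ and $S\prec(H,\in,E)$. Every member of $H$ belongs to a good set. Indeed, since $\mu^\kappa=\mu$, we can take an elementary submodel of size $\mu$ that includes $\mu\cup V_{\kappa+\omega}$ and is closed under $\kappa$-sequences, and such a submodel is transitive.

\begin{definition}
A \emph{tower} is an iteration $\langle E\res S_\nu\mid\nu<\zeta\rangle$ in which each $S_\nu$ is good and $S_\xi\in S_\nu$ for $\xi<\nu$.
\end{definition}

There are towers of every length less than $\omega_2$, with any prescribed member of $H$ in $S_0$. A subsequence of a tower is a tower. By the elementarity and closure of the $S_\nu$, every tower of successor length is capped.

\begin{lemma}\label{lem:top}
If $S$ is good, $r\in S$ is an iteration, and $x$ is a marking of $r\cat\langle E\res S\rangle$, then $(r\cat\langle E\res S\rangle,x)\equiv_n(r\cat\langle E\rangle,x)$ for all $n$.
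\end{lemma}

\begin{proof}
For markings $y$ of $r\cat\langle E\rangle$, define
\[
c_0(y)=E_{(r,y)},\qquad c_{n+1}(y)=\bigl(c_n(y),\{c_n(y')\mid y'\supseteq y\}\bigr).
\]
Each $c_n$ is definable from $r$ in $(H,\in,E)$, and its values lie in $V_{\kappa+\omega}\subseteq S$. The markings of $r\cat\langle E\res S\rangle$ are those that belong to $S$.

We show that if $x\in S$ and $c_n(x)=c_n(y)$, then $(r\cat\langle E\res S\rangle,x)\equiv_n(r\cat\langle E\rangle,y)$. For $n=0$, this is Lemma~\ref{lem:cap}. If $c_{n+1}(x)=c_{n+1}(y)$, then every extension of either marking is matched by an extension of the other with the same value of $c_n$. That value lies in $S$, so by elementarity a matching extension of $x$ can be found in $S$.
\end{proof}

\begin{lemma}\label{lem:tower}
If $p$ is a tower of length $\zeta$, then $(p,x)\equiv_n(E^\zeta,x)$ for every marking $x$ of $p$ and every $n$.
\end{lemma}

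\begin{proof}
Use induction on $\zeta$. The case $\zeta=0$ is trivial. Note that the induction hypothesis makes $E^\nu$ tame for every successor ordinal $\nu<\zeta$.

\smallskip\noindent\textsc{Case 1} ($\zeta$ is a successor).
Write $p=r\cat\langle E\res S\rangle$. By Lemma~\ref{lem:top}, and then the induction hypothesis for $r$ and Corollary~\ref{cor:cong},
\[
(p,x)\equiv_n(r\cat\langle E\rangle,x)\equiv_n(E^\zeta,x).
\]

\noindent\textsc{Case 2} ($\cf(\zeta)=\omega$).
Cut $\zeta$ into $\omega$ intervals of successor length. On the $k$th interval, the induction hypothesis gives $\equiv_{n+k}$. Apply Lemma~\ref{lem:sum}.

\smallskip\noindent\textsc{Case 3} ($\cf(\zeta)>\omega$).
Let $\nu$ and $\nu'$ range over successor ordinals below $\zeta$, and put $p_\nu=E^\nu\cat p\res[\nu,\zeta)$. If $\nu<\nu'$ and $y$ is a marking of $p_\nu$, then $(p_\nu,y)\equiv_0(p_{\nu'},y)$. This follows from the induction hypothesis for $p\res[\nu,\nu')$ and Corollary~\ref{cor:cong}.

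Let $X_\nu$ be the class of values $t^{(E^\zeta,y)}$, for $y$ a marking of $p_\nu$. Its transitive collapse is $t^{(E^\zeta,y)}\mapsto t^{(p_\nu,y)}$. The positions of any marking are bounded in $\zeta$, so every countable set of ordinals is contained in some $X_\nu$. Hence Lemma~\ref{lem:chain} gives
\begin{equation}\label{eq:tail}
(p_\nu,y)\equiv_0(E^\zeta,y)\qquad\text{for all markings $y$ of $p_\nu$.}
\end{equation}

We now show by induction on $n$ that, for markings $x$ and $y$ with positions below $\nu$,
\[
(p\res\nu,x)\equiv_n(E^\nu,y)\implies(p,x)\equiv_n(E^\zeta,y).
\]
For $n=0$, we have $(p,x)\equiv_0(p_\nu,y)$ by \eqref{eq:right}, and \eqref{eq:tail} applies. For $n+1$, any extension of $x$ or $y$ has its positions below some $\nu'>\nu$. By Corollary~\ref{cor:cong} and the lemma for $p\res[\nu,\nu')$, we have $(p\res\nu',x)\equiv_{n+1}(E^{\nu'},y)$. So the extension can be matched below $\nu'$, and the statement for $n$ applies. Taking $y=x$ completes this case.
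\end{proof}

\subsection{Thinning the gaps}

Let $p=\langle F_\nu\mid\nu<\zeta\rangle$ be a tower, and let $X$ be cofinal in $\zeta$. For $\nu\in X$, let $G_\nu$ be the interval of nonmembers of $X$ immediately below $\nu$, which may be empty. The sets $G_\nu\cup\{\nu\}$ partition $\zeta$.

\begin{lemma}\label{lem:thin}
Suppose that every position $\nu$ of the marking $x$ lies in $X$ and has $G_\nu=\emptyset$. Then $t^{(p\res X,x)}=t^{(p,x)}$ for every ordinal term $t$ in the variables of $x$.
\end{lemma}

\begin{proof}
For finite $s\subseteq X$, put $X_s=X\cup\bigcup_{\nu\in s}G_\nu$. Say that $s$ \emph{covers} a finite marking $y$ of $p$ if the positions of $y$ lie in $\bigcup_{\nu\in s}(G_\nu\cup\{\nu\})$.

We claim that $t^{(p\res X_s,y)}$ is the same for all $s$ covering $y$. It suffices to add one element $\nu$ to $s$. This changes $q\cat\langle F_\nu\rangle\cat q'$ into $q\cat r\cat\langle F_\nu\rangle\cat q'$, where $r=p\res G_\nu$, and $y$ has no positions in the middle part. Use \eqref{eq:concat} to write the value of $t$ as the value of a term on $q$. The function of that term changes from
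\[
\vec u\mapsto i^{F_\nu}(\alpha_{\vec u})\qquad\text{to}\qquad\vec u\mapsto i^{r\cat\langle F_\nu\rangle}(\alpha_{\vec u}),
\]
where $\alpha_{\vec u}=i^{q'}(f)(\vec u,\vec b)$. These are equal by Lemma~\ref{lem:kunen}, which proves the claim.

Call the common value $\mathrm{val}(t,y)$. Any two finite markings are covered by one $s$. So by Proposition~\ref{prop:terms}, the map $t^{(p,y)}\mapsto\mathrm{val}(t,y)$ is well defined and strictly increasing on all of $\Omega$. Hence $t^{(p,y)}\le\mathrm{val}(t,y)$.

A finite part of $x$ is covered by a set $s$ with $X_s=X$. Thus $t^{(p,x)}\le t^{(p\res X,x)}$. The reverse inequality holds by Proposition~\ref{prop:terms}(2).
\end{proof}

\begin{proof}[Proof of the Main Lemma]
We may assume that $B\ne\emptyset$. Let $\zeta=\max(B)+1$. Each gap of $B$ has cofinality $\omega_1$. Form $X$ by adding to $B$ a cofinal subset of each gap, of order type $\omega_1$, and let $\pi$ be the transitive collapse of $X$. Then $G_\nu=\emptyset$ for all $\nu\in B$.

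Choose a tower $p$ of length $\zeta$ with $x\in S_0$. By Lemmas~\ref{lem:tower} and~\ref{lem:thin}, and then Lemma~\ref{lem:tower} for the tower $p\res X$,
\[
(E^\zeta,x)\equiv_0(p,x)\equiv_0(p\res X,x)\equiv_0(E^{\otp(X)},\pi x).
\]
The last marked iteration is obtained by giving every gap length exactly $\omega_1$. It is therefore the same whether we start from $B$ and $x$ or from $B'$ and $ex$. Hence $\Phi^x$ is true iff $\Phi^{ex}$ is true.
\end{proof}

\section{Questions and problems}

The two bounds in Theorem~\ref{thm:main} now differ by one cardinal.

\begin{question}
Does an extender of length $\kappa^{+(\omega+1)}$ suffice for a sharp for $\C$?
\end{question}

Our proof uses the extra cardinal in just one way. A good set includes $V_{\kappa+\omega}$ and is closed under countable sequences, so it has size at least $|V_{\kappa+\omega+1}|$. To form a tower, we need such sets to be members of the support of $E$.

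The second question is from \cite{Mit}, and our argument leaves it open. The terms used here, like Mitchell's, would define $I$ if they could be applied to bound variables.

\begin{question}
Can the terms be chosen so that Definition~\ref{def:sharp} holds for all formulas of the expanded language?
\end{question}

\end{document}
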